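\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
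\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Special values of Rankin--Selberg $L$-functions]
{On the special values of Rankin--Selberg $L$-functions for
$\GL_n\times\GL_{n-1}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67 (11F70, 11F75, 22E47)}

\begin{abstract}
We give a short proof of Raghuram's algebraicity theorem for the critical value
$L_f(1/2,\Pi\times\Sigma)$ on $\GL_n\times\GL_{n-1}$, including the archimedean nonvanishing
which he assumed and which Sun later established. The finite places are treated together, by
conjugating one Dirichlet series. The nonvanishing is obtained from a differential operator on
the flag variety, built out of the Casimir element. It needs no multiplicity one theorem for the
pair of groups, no matrix coefficient integrals, and no study of the non-open orbits.
\end{abstract}

\maketitle
\tableofcontents

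\section{Introduction and statements of theorems}
\label{sec:intro}

Fix $n\geq 2$, and regular algebraic cuspidal automorphic representations $\Pi$ of $\GL_n(\A)$ and
$\Sigma$ of $\GL_{n-1}(\A)$, where $\A$ denotes the ad\`eles of $\Q$. Extending work of Harder, of
Kazhdan, Mazur and Schmidt \cite{kms}, of Mahnkopf \cite{mahnkopf}, and of Kasten and Schmidt
\cite{kasten-schmidt}, Raghuram \cite[Theorem 1.1]{raghuram} expressed the critical value
$L_f(1/2,\Pi\times\Sigma)$ in terms of periods of $\Pi$ and $\Sigma$. He had to assume that a
certain archimedean integral is nonzero, and this was later proved by Sun \cite{sun}. The purpose of
this article is to give a short proof of the theorem together with its hypothesis.

We need some notation, which follows \cite{raghuram}. Let $M_\mu$ be the irreducible algebraic
representation of $G_n=\GL_n$ of highest weight $\mu$. We write $\Pi\in{\rm Coh}(G_n,\mu^\vee)$ if
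$\Pi$ has cohomology with coefficients in $M_\mu^\vee$; then ${\rm wt}(\mu)=\mu_i+\mu_{n+1-i}$ is
independent of $i$. The interlacing condition $\mu^\vee\succ\lambda$ says that $M_\lambda$ occurs in
the restriction of $M_\mu^\vee$ to $G_{n-1}$. Define two signs by $\epsilon\eta=(-1)^n$ and
$$
\epsilon=\omega_{\Pi_\infty}(-1)(-1)^{{\rm wt}(\mu)/2}\ \ (n \mbox{ odd}),\qquad
\eta=\omega_{\Sigma_\infty}(-1)(-1)^{{\rm wt}(\lambda)/2}\ \ (n \mbox{ even}),
$$
where $\omega$ stands for the central character. The periods $p^\epsilon(\Pi)$ and $p^\eta(\Sigma)$
of Raghuram and Shahidi \cite{raghuram-shahidi} are recalled in \ref{subsec:periods}, and the
archimedean integral $\langle[\Pi_\infty],[\Sigma_\infty]\rangle$ in \ref{subsec:infinity}.

\begin{thm}
\label{thm:main}
Suppose that $\Pi\in{\rm Coh}(G_n,\mu^\vee)$ and $\Sigma\in{\rm Coh}(G_{n-1},\lambda^\vee)$, that
$\mu^\vee\succ\lambda$, and that $s=1/2$ is critical for $L_f(s,\Pi\times\Sigma)$. Put
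$p_\infty(\mu,\lambda)=\langle[\Pi_\infty],[\Sigma_\infty]\rangle^{-1}$. Then every
$\sigma\in\Aut(\C)$ satisfies
$$
\sigma\left(\frac{L_f(1/2,\Pi\times\Sigma)}
{p^\epsilon(\Pi)\,p^\eta(\Sigma)\,\cG(\omega_{\Sigma_f})\,p_\infty(\mu,\lambda)}\right)
=\frac{L_f(1/2,\Pi^\sigma\times\Sigma^\sigma)}
{p^\epsilon(\Pi^\sigma)\,p^\eta(\Sigma^\sigma)\,\cG(\omega_{\Sigma_f^\sigma})\,p_\infty(\mu,\lambda)},
$$
where $\cG$ is the Gauss sum. Hence the quotient in parentheses lies in the compositum
$\Q(\Pi,\Sigma)$ of the rationality fields of $\Pi$ and $\Sigma$.
\end{thm}

The definition of $p_\infty(\mu,\lambda)$ is legitimate because of our second theorem, which is the
hypothesis of \cite{raghuram}.

\begin{thm}
\label{thm:nonvanishing}
Under the same assumptions, $\langle[\Pi_\infty],[\Sigma_\infty]\rangle\neq0$.
\end{thm}

Section~\ref{sec:rankin-selberg} proves Theorem~\ref{thm:main} granting
Theorem~\ref{thm:nonvanishing}, which is the form it has in \cite{raghuram}.
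Section~\ref{sec:nonvanishing} proves Theorem~\ref{thm:nonvanishing}. We quote the analytic theory of
the zeta integrals, the facts on cohomology that underlie the definition of the periods, and the
standard description of the representations at infinity. No result of \cite{raghuram} or \cite{sun}
is used. The simplifications are as follows.

\begin{enumerate}
\item {\it The finite places.} The proof in \cite{raghuram} uses essential vectors, their
normalizing constants, special vectors at the ramified primes, and the local Langlands
correspondence with its behaviour under $\Aut(\C)$. We use only that $L_f$ generates the module of
zeta integrals. The ideas here are known: conjugating a local zeta integral term by term is in
Grobner, Harris and Lapid \cite[\S4.3]{ghl}, and the non-archimedean period relations of Januszewski
\cite{jan-periods} and of Li, Liu and Sun \cite{lls} are of the same nature. We merely run this
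argument for all primes at once, so that no local factor is ever evaluated at $1/2$.

\item {\it The infinite place.} This is the long part of the known proofs, and it is here that our
argument is new. Sun \cite{sun} combines the multiplicity one theorem of Aizenbud--Gourevitch and
Sun--Zhu, his positivity theorem for matrix coefficients, the convergence of their integrals, an
auxiliary tempered representation, and a study of PRV components. Jin, Liu and Sun \cite{jls} extend
the result by reduction to trivial coefficients. Januszewski \cite{jan-mult,jan-cont} has recently
given two further proofs of the nonvanishing on the minimal $K$-type, within much more general
results; the passage to cohomology is not treated there. His papers are the closest to ours. Both
realize the representation on the flag variety, and \cite{jan-cont} restricts it to the open
$\GL_{n-1}$-orbit, as we do. The boundary is controlled in \cite{jan-mult} by Koszul complexes along
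each non-open orbit, and in \cite{jan-cont} by a vanishing theorem for $\mathcal D$-modules at
generic $s$, followed by a deformation in $s$. We replace all this by one identity,
Proposition~\ref{prop:division}, and we work directly with the cohomological vector.
\end{enumerate}

Here is a sketch of the proof of Theorem~\ref{thm:nonvanishing}. The integral in question is twice
the value, on an explicit vector $v_0$, of a nonzero linear form on a Harish-Chandra module $V$. This
form is invariant under $\fh=\mathfrak{gl}_{n-1}$, so it is enough to show that $V=\C v_0+\fh V$. Now
$V$ is the space of sections of a sheaf on the flag variety, and over the open orbit the
corresponding equality is almost immediate. To return to the whole variety we clear denominators, by
multiplying with an invariant section $f$ of a line bundle. The point is that multiplication by $f$
can be undone modulo $\fh$. This comes down to the nonvanishing of one constant, which depends only on
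the infinitesimal character. It may therefore be computed in the finite-dimensional representation
$M_\mu\otimes M_\lambda$, where it is the squared length of a nonzero vector.

\section{Notations, conventions, and preliminaries}
\label{sec:prelims}

Let $N_r\subset G_r$ be the group of upper triangular unipotent matrices, and put
$\iota(h)={\rm diag}(h,1)$. We regard $H=G_{n-1}$ as a subgroup of $G=G_n\times G_{n-1}$ through
$h\mapsto(\iota(h),h)$. Put
$$
K_r=\SO(r)\R_{>0},\qquad K=K_n\times K_{n-1},\qquad C=\SO_{n-1}\subset H.
$$
Gothic letters denote complexified Lie algebras; thus $\fh\cap\fk=\fc$. The enveloping algebra of
$\fg$ is $U(\fg)$, and its centre is $Z(\fg)$. With $b_r=\lfloor r^2/4\rfloor$ we have
$$
d:=b_n+b_{n-1}=n(n-1)/2=\dim\fh/\fc.
$$
Let $M=M_\mu\otimes M_\lambda$. Since $\mu^\vee\succ\lambda$, we may fix a nonzero $H$-invariant
vector $m_0\in M$, rational over $\Q$.

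Haar measures give volume one to $H(\widehat\Z)$, $N_{n-1}(\widehat\Z)$,
$N_{n-1}(\Q)\backslash N_{n-1}(\A)$ and $\SO(n-1)$. Fix one on $H(\R)$, and let
${\bf y}\in\wedge^d(\fh/\fc)$ be a real generator of volume one for the quotient measure. Put
$\delta_r={\rm diag}(-1,1,\dots,1)$ and $\delta=(\delta_n,\delta_{n-1})\in H(\R)$. On symmetric
matrices of size $n-1$, conjugation by $\delta_{n-1}$ changes the sign of $n-2$ coordinates, so
\begin{equation}
\label{eqn:orientation}
\delta{\bf y}=(-1)^n{\bf y}.
\end{equation}

Let $\psi$ be the standard character of $\Q\backslash\A$. For $\sigma\in\Aut(\C)$ define
$t_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(t_\sigma x)$, $x\in\A_f$. The Gauss sum of a
character $\omega$ of $\A_f^\times$ is the nonzero number
$\cG(\omega)=\int_{\widehat\Z^\times}\omega(u)^{-1}\psi(yu)\,du$, where $y^{-1}$ generates the
conductor and $du$ has mass one. The substitution $u\mapsto t_\sigma^{-1}u$ gives
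\begin{equation}
\label{eqn:gauss}
\gamma_\sigma:=\sigma(\omega_{\Sigma_f}(t_\sigma))
=\sigma(\cG(\omega_{\Sigma_f}))/\cG(\omega_{\Sigma_f^\sigma}).
\end{equation}

\section{Rankin--Selberg $L$-functions for $\GL_n\times\GL_{n-1}$}
\label{sec:rankin-selberg}

\subsection{The global integral}

\subsubsection{Zeta integrals}
\label{subsec:zeta}
Let $\cW_f=W(\Pi_f,\psi)\otimes W(\Sigma_f,\psi^{-1})$ be the product of the Whittaker models, a space
of functions on $G(\A_f)$. For $w\in\cW_f$ put
$$
\Psi_f(s,w)=\int_{N_{n-1}(\A_f)\backslash H(\A_f)}w(h)\,|\det h|^{s-1/2}\,dh.
$$
Define $\cW_\infty$ and $\Psi_\infty$ in the same way, using $K$-finite vectors. The integrals converge
absolutely for ${\rm Re}(s)\gg0$. We use the following facts; see \cite{cogdell} for an exposition.
\begin{enumerate}
\item If $\phi$ is the cusp form on $G(\A)$ with Whittaker function $w'\otimes w\in\cW_\infty\otimes\cW_f$,
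then $I(s,\phi)=\int_{H(\Q)\backslash H(\A)}\phi(h)|\det h|^{s-1/2}dh$ is entire, and equals
$\Psi_\infty(s,w')\Psi_f(s,w)$ for ${\rm Re}(s)\gg0$.
\item The local integrals at a prime $p$ span $\C[p^{\pm s}]\,L(s,\Pi_p\times\Sigma_p)$; this is the
definition of the local factor \cite[Theorem 2.7]{jpss}. At an unramified prime the normalized
spherical vectors give the local factor itself.
\item The quotients $\Psi_\infty(s,w')/L(s,\Pi_\infty\times\Sigma_\infty)$ are entire and have no common
zero \cite[Theorem 1.2]{cogdell-ps}.
\end{enumerate}
As $1/2$ is critical, the archimedean $L$-factor is finite there, and it never vanishes. So
$$
\ell=\Psi_\infty(1/2,\,\cdot\,):\cW_\infty\longrightarrow\C
$$
is well defined and nonzero. By the invariance of the measure it kills $\fh\cW_\infty$ and is fixed by
$\delta$.

\subsubsection{Action of $\Aut(\C)$ and choice of Whittaker vector}
For a Whittaker function $w$ on $G_r(\A_f)$ put
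$$
{}^\sigma w(g)=\sigma(w(t_{\sigma,r}\,g)),\qquad
t_{\sigma,r}={\rm diag}(t_\sigma^{1-r},\dots,t_\sigma^{-1},1).
$$
This is a $\sigma$-linear equivariant bijection from the Whittaker model of a representation onto that
of its $\sigma$-conjugate. We let it act on both factors of $\cW_f$.

\begin{prop}
\label{prop:vector}
There is a $w\in\cW_f$ with $\Psi_f(s,w)=L_f(s,\Pi\times\Sigma)$. Any such $w$ satisfies
$\Psi_f(s,{}^\sigma w)=\gamma_\sigma L_f(s,\Pi^\sigma\times\Sigma^\sigma)$ for all $\sigma\in\Aut(\C)$.
\end{prop}

\begin{proof}
For any $w\in\cW_f$ write
$$
\Psi_f(s,w)=\sum_{r\in\Q_{>0}}c_r(w)\,r^{1/2-s},
$$
where $c_r(w)$ is the integral of $w$ over the set $|\det h|=1/r$. Decompose $h=uak$ with
$u\in N_{n-1}(\A_f)$, $k\in H(\widehat\Z)$ and $a={\rm diag}(a_1,\dots,a_{n-1})$, $a_i\in\Q_{>0}$. Put
$a_n=1$. If $w$ is fixed by the principal congruence subgroup of level $q$ and $w(h)\neq0$, then the
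Whittaker property on $G_n$ forces $a_i/a_{i+1}\in q^{-1}\Z$ for all $i<n$. Since
$r=\prod_i(a_i/a_{i+1})^i$, the numbers $r$ which occur have bounded denominators, and each arises from
finitely many $a$. Thus $c_r(w)$ is a finite sum of values of $w$, weighted by rational volumes.

The matrix $b=t_\sigma^{-1}t_{\sigma,n-1}$ satisfies $\iota(b)=t_{\sigma,n}$. Therefore
${}^\sigma w(h)=\gamma_\sigma\,\sigma(w(bh))$ on $H(\A_f)$. As $b$ is diagonal with unit entries,
$h\mapsto bh$ preserves $|\det h|$ and the quotient measure. Hence
\begin{equation}
\label{eqn:coefficients}
c_r({}^\sigma w)=\gamma_\sigma\,\sigma(c_r(w)).
\end{equation}

The formal series $\sum c_r r^{1/2-s}$ in which the $r$ have bounded denominators form an integral
domain, on which $\sigma$ acts through the $c_r$ as a ring automorphism. Let $\cR$ be the subring of
finite sums; its units are the monomials. Write $L$ and $L'$ for the finite $L$-functions of
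$\Pi\times\Sigma$ and $\Pi^\sigma\times\Sigma^\sigma$. By \ref{subsec:zeta}(2) the image of $\Psi_f$ is
$\cR L$, which gives the first assertion. By (\ref{eqn:coefficients}) we have
$\cR\,\sigma(L)=\cR L'$. So $\sigma(L)$ is a monomial times $L'$. Both series have lowest term $1$,
whence $\sigma(L)=L'$. The second assertion now follows from (\ref{eqn:coefficients}).
\end{proof}

\subsection{Cohomological interpretation of the integral}

\subsubsection{The periods}
\label{subsec:periods}
The $(\fg_n,K_n)$-complex of $\Pi_\infty\otimes M_\mu^\vee$ has zero differential, and vanishes in
degrees below $b_n$. Its term
$$
\Hom_{K_n}\big(\wedge^{b_n}(\fg_n/\fk_n)\otimes M_\mu,\ W(\Pi_\infty,\psi)\big)
$$
is a line on which $\delta_n$ acts by $\epsilon$ if $n$ is odd, and the sum of two lines of opposite
signs if $n$ is even \cite[Lemme 3.14]{clozel}. Fix a generator $[\Pi_\infty]$ of the line of sign
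$\epsilon$. The conjugates $\Pi^\sigma$ are cuspidal with the same component at infinity
\cite[Th\'eor\`eme 3.13]{clozel}, and the same generator is used for all of them.

Let $S_n=G_n(\Q)\backslash G_n(\A)/K_nK_f$, with its local system $\cM_\mu^\vee$. We take the levels
$K_f$ neat, and pass to the limit over them in cohomology. A vector $w\in W(\Pi_f,\psi)$ and
$[\Pi_\infty]$ together give a closed cuspidal differential form $\vartheta_\Pi(w)$ on $S_n$. It is
rapidly decreasing, and such forms compute cohomology with compact supports \cite[\S5]{borel}. Denote
its class by $\cF_\Pi(w)\in H_c^{b_n}(S_n,\cM_\mu^\vee)$. Since $M_\mu$ is defined over $\Q$, the group
$\Aut(\C)$ acts on this space. The periods are nonzero numbers defined by the requirement
\begin{equation}
\label{eqn:periods}
\sigma\left(\frac{\cF_\Pi(w)}{p^\epsilon(\Pi)}\right)
=\frac{\cF_{\Pi^\sigma}({}^\sigma w)}{p^\epsilon(\Pi^\sigma)}
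\end{equation}
for all $w$ and $\sigma$; see \cite[Definition/Proposition 3.3]{raghuram-shahidi}. The same applies to
$\Sigma$, with $\eta$ and $\psi^{-1}$.

\begin{rem}
As in \cite{raghuram}, we read (\ref{eqn:periods}) in $H_c^\bullet$. For completeness we recall why this
is equivalent to reading it in $H^\bullet$. If it holds in $H^\bullet$, the difference of the two sides
is an equivariant map from $\Pi_f^\sigma$ to the kernel of $H_c^\bullet\to H^\bullet$. This kernel is
orthogonal to cuspidal classes under Poincar\'e duality. A nonzero map would thus make the dual of
$\Pi_f^\sigma$ a quotient of $H^\bullet(S_n,\cM_\mu)/H^\bullet_{\rm cusp}$. But the constituents of
that space occur in representations induced from cusp forms on proper Levi subgroups
\cite{franke,franke-schwermer}, which is impossible for a cuspidal representation
\cite[Theorem 4.4]{jacquet-shalika}.
\end{rem}

\subsubsection{The pairing at infinity}
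\label{subsec:infinity}
By the K\"unneth formula the space
\begin{equation}
\label{eqn:hom}
\Hom_K\big(\wedge^d(\fg/\fk)\otimes M,\ \cW_\infty\big)
\end{equation}
has dimension two. It contains the nonzero element $\kappa=[\Pi_\infty]\wedge[\Sigma_\infty]$, on which
$\delta$ acts by $\epsilon\eta=(-1)^n$. Put
$$
w_\infty=\kappa({\bf y}\otimes m_0),\qquad
\langle[\Pi_\infty],[\Sigma_\infty]\rangle=\ell(w_\infty).
$$
Written out in bases, this is the pairing of \cite[\S3.2.5]{raghuram}. For given $\mu$ and $\lambda$
there are two possibilities for $(\Pi_\infty,\Sigma_\infty,\epsilon,\eta)$. They are exchanged by
multiplying the Whittaker functions on both groups by ${\rm sgn}\circ\det$, which does not alter
restrictions to $H(\R)$. Choosing the generators so that they correspond, we see that the pairing
depends only on $\mu$ and $\lambda$.

\subsubsection{The main identity}
For a small open compact subgroup $R_f$ of $H(\A_f)$, let
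$$
F=H(\Q)\backslash H(\A)/\SO(n-1)R_f .
$$
This is a manifold of dimension $d$, oriented by the left translates of ${\bf y}$. We have maps
$\iota:F\to S_n$ and ${\rm pr}:F\to S_{n-1}$. The successive minima of the lattice attached to $\iota(h)$
are those for $h$ together with $1$. Hence $\iota$ is proper, and it pulls back rapidly decreasing forms
to forms which decrease rapidly on all of $F$. Cup product, contraction with $m_0$ and integration give
a pairing
$$
\langle\alpha,\alpha'\rangle={\rm vol}(R_f)\int_F m_0(\iota^*\alpha\wedge{\rm pr}^*\alpha')
$$
between $H_c^{b_n}(S_n,\cM_\mu^\vee)$ and $H^{b_{n-1}}(S_{n-1},\cM_\lambda^\vee)$. It is independent of
$R_f$ and is defined over $\Q$. Define a linear form on $\cW_f$ by
$\cP(w_1\otimes w_2)=\langle\cF_\Pi(w_1),\cF_\Sigma(w_2)\rangle$, and likewise for the conjugate pairs.
Then (\ref{eqn:periods}) gives
\begin{equation}
\label{eqn:rational}
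\sigma\left(\frac{\cP(w)}{p^\epsilon(\Pi)\,p^\eta(\Sigma)}\right)
=\frac{\cP({}^\sigma w)}{p^\epsilon(\Pi^\sigma)\,p^\eta(\Sigma^\sigma)}.
\end{equation}

\begin{prop}[Main Identity]
\label{prop:main-identity}
If $\Psi_f(s,w)=c\,L_f(s,\Pi\times\Sigma)$ with $c\in\C$, then
$$
\cP(w)=c\,\langle[\Pi_\infty],[\Sigma_\infty]\rangle\,L_f(1/2,\Pi\times\Sigma).
$$
\end{prop}

\begin{proof}
The form $\vartheta_\Pi(w_1)$ differs from a compactly supported representative of its class by the
differential of a rapidly decreasing form, and ${\rm pr}^*\vartheta_\Sigma(w_2)$ has moderate growth. By
Stokes' theorem we may therefore compute $\cP(w)$ with the cuspidal forms themselves. The value of the
integrand on ${\bf y}$ is then the restriction to $H(\A)$ of the cusp form $\phi$ with Whittaker function
$w_\infty\otimes w$. So $\cP(w)=I(1/2,\phi)$. Now continue \ref{subsec:zeta}(1) to $s=1/2$.
\end{proof}

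\subsection{Proof of Theorem~\ref{thm:main}}
Take $w$ as in Proposition~\ref{prop:vector}, and apply the main identity to $w$ and to ${}^\sigma w$.
Then (\ref{eqn:rational}) reads
$$
\sigma\left(\frac{L_f(1/2,\Pi\times\Sigma)}{p^\epsilon(\Pi)\,p^\eta(\Sigma)\,p_\infty(\mu,\lambda)}\right)
=\gamma_\sigma\,\frac{L_f(1/2,\Pi^\sigma\times\Sigma^\sigma)}
{p^\epsilon(\Pi^\sigma)\,p^\eta(\Sigma^\sigma)\,p_\infty(\mu,\lambda)}.
$$
By (\ref{eqn:gauss}) this is the required formula. It shows that the quotient in the theorem is fixed by
$\Aut(\C/\Q(\Pi,\Sigma))$, and so lies in $\Q(\Pi,\Sigma)$. \qed

\section{Nonvanishing of the pairing at infinity}
\label{sec:nonvanishing}

In this section $G$, $H$ and $C$ are complex algebraic groups, and sheaves are taken in the Zariski
topology.

\subsection{Some preliminaries}

\subsubsection{The flag variety}
Let $X$ be the flag variety of $G$, whose points are pairs of complete flags in $\C^n$ and $\C^{n-1}$.
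We index its equivariant line bundles $\cL_\nu$ so that, for dominant $\nu$, the module $H^0(X,\cL_\nu)$
is irreducible of highest weight $\nu$ (Borel--Weil). The algebra $Z(\fg)$ acts by scalars on the sheaf
$\cL_\nu$. In particular the Casimir element $\Omega$ acts by $c(\nu)=|\nu+\rho|^2-|\rho|^2$, where
$\rho$ is half the sum of the positive roots. Put $\xi=(\mu,\lambda)$ and $\cL=\cL_\xi$, so that
$M=H^0(X,\cL)$.

The pairs of flags which are self-dual for the standard symmetric forms make up two closed orbits
$Q$ and $\delta Q$ of $\SO_n\times\SO_{n-1}$, each of codimension $d$. Note that
$$
\dim X=(n-1)^2=\dim H,\qquad \dim Q=(n-1)(n-2)/2=\dim C.
$$
The infinitesimal form of the next lemma is \cite[Lemma 2.1]{sun}.

\begin{lemma}
\label{lem:orbit}
The group $H$ acts simply transitively on an open subset $X^\circ$ of $X$, and $C$ acts simply
transitively on $Q\cap X^\circ$. Moreover $X\setminus X^\circ$ is the zero set of an $H$-invariant
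section $f$ of an equivariant line bundle $\cE$.
\end{lemma}

\begin{proof}
Let $u_r=e_r+\sqrt{-1}\,e_{r-1}$. Starting from the trivial flags $\Phi_0$ and $\Phi_1$, let $\Phi_r$ be
the self-dual flag in $\C^r$ which begins with $\C u_r$ and induces $\Phi_{r-2}$ on
$u_r^\perp/\C u_r=\C^{r-2}$. Suppose that $h\in H$ fixes $(\Phi_n,\Phi_{n-1})$. Both $\iota(h)$ and its
transpose preserve $\C u_n$, so both $h$ and its transpose fix $e_{n-1}$. Thus $h=\iota(h')$, where $h'$
fixes $(\Phi_{n-1},\Phi_{n-2})$. By induction $h=1$.

The $H$-orbit $X^\circ$ of this point is therefore free, and open by dimension. It is stable under
$\delta$, so it meets $Q$. Each $C$-orbit in $Q\cap X^\circ$ is free, hence open in the irreducible
variety $Q$. So there is just one.

As $X^\circ\simeq H$ is affine, its complement is a divisor. This is the divisor of a section $f$ of some
$\cL_\nu$. The divisor is $H$-stable, so $H$ acts on $f$ by a power of $\det$. Twisting the bundle by a
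character of $G$ makes $f$ invariant.
\end{proof}

\subsubsection{The representation at infinity}
\label{subsec:realization}
Consider the local cohomology sheaf $\cV=\mathcal H_Q^d(\cL)$ and the $(\fg,K)$-module
$$
V=\Gamma(X,\cV)=H_Q^d(X,\cL).
$$
If $x_1,\dots,x_d$ are local equations of $Q$, the sections of $\cV$ are sums of principal parts
$\varphi/x_1^{j_1}\cdots x_d^{j_d}$, with $\varphi$ a section of $\cL$ and all $j_i\geq1$. Thus $\cV$ is
quasi-coherent, and is the union of the subsheaves $\cV_k$ killed by the $(k+1)$-st power of the ideal
of $Q$. If $\cN$ is the normal bundle of $Q$, then
\begin{equation}
\label{eqn:graded}
\cV_0=\wedge^d\cN\otimes\cL|_Q,\qquad \cV_k/\cV_{k-1}={\rm Sym}^k\cN\otimes\cV_0 .
\end{equation}
An element of $\fg$ maps $\cV_{k-1}$ to $\cV_k$, and acts on the graded sheaf as multiplication by the
normal component of its vector field.

The description of the representations at infinity that we need is
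\begin{equation}
\label{eqn:realization}
\cW_\infty\simeq V\oplus\delta V .
\end{equation}
This is standard, and does not involve $H$. Indeed, $\Pi_\infty$ and $\Sigma_\infty$ are essentially
tempered and cohomological \cite{clozel}. Hence $\cW_\infty$ is the sum of the modules
$A_{\mathfrak b}(\xi)$ of \cite{vogan-zuckerman} for the two $K$-conjugacy classes of $\theta$-stable
Borel subalgebras $\mathfrak b$. Each of these is the local cohomology of $\cL$ along the corresponding
closed orbit \cite{hmsw}.

\subsubsection{Invariants in the enveloping algebra}
The following lemma is classical (see Knop \cite{knop} for a general theory). We include its proof.

\begin{lemma}
\label{lem:invariants}
$U(\fg)^H\subset Z(\fg)+\fh U(\fg)$.
\end{lemma}

\begin{proof}
Identify $\fg$ with its dual by the trace form. Then $\fh^\perp$ consists of the pairs $(Y,-A)$ with
$Y=\left(\begin{smallmatrix}A&v\\ v'&x\end{smallmatrix}\right)$. By the first fundamental theorem of
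invariant theory, the $H$-invariant polynomials on $\fh^\perp$ are generated by $x$, the
${\rm tr}\,A^k$ and the $v'A^kv$. The identity
$$
\frac{\det(T-Y)}{\det(T-A)}=T-x-\sum_{k\geq0}v'A^kv\;T^{-k-1}
$$
shows that all of them are restrictions of $G$-invariant polynomials on $\fg$. So the symbol of any
$u\in U(\fg)^H$ is the sum of the symbol of a central element and an $H$-invariant element of
$\fh\,{\rm Sym}(\fg)$. Since $H$ is reductive, the latter lifts to an $H$-invariant element of
$\fh U(\fg)$. Subtract these two elements from $u$ and use induction on the degree.
\end{proof}

\subsection{Division by an invariant section}
We come to the key step. The splitting with which the proof begins is the one used by Beilinson and
Bernstein \cite{beilinson-bernstein} for their localization theorem. The principle that translation
preserves invariant linear forms within an interlacing pattern is found, in a different form, in
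Kobayashi and Speh \cite{kobayashi-speh}.

\begin{prop}
\label{prop:division}
Let $f$ be any nonzero $H$-invariant section of an equivariant line bundle $\cE$ on $X$. There exist a
$\C$-linear $\fh$-equivariant map of sheaves $D:\cL\otimes\cE\to\cL$ and an element $u\in\fh U(\fg)$
such that
$$
D(f\varphi)=\varphi+u\varphi
$$
for every local section $\varphi$ of $\cL$.
\end{prop}

\begin{proof}
We have $\cE=\cL_\zeta$ with $\zeta$ dominant. Put $E=H^0(X,\cE)$. Multiplication
$$
\cL\otimes_\C E\longrightarrow\cL\otimes\cE
$$
is a surjection of sheaves of $\fg$-modules. Its kernel has a filtration with quotients $\cL_{\xi+\nu}$,
where $\nu$ runs, with multiplicity, over the weights of $E$ other than $\zeta$. For these weights
$$
c(\xi+\zeta)-c(\xi+\nu)=|\zeta|^2-|\nu|^2+2(\xi+\rho,\zeta-\nu)>0.
$$
So the central element
$$
z=\prod_\nu\frac{\Omega-c(\xi+\nu)}{c(\xi+\zeta)-c(\xi+\nu)}
$$
kills the kernel and acts as the identity on $\cL\otimes\cE$. In particular it induces a
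$\fg$-equivariant map $\cL\otimes\cE\to\cL\otimes_\C E$.

Give $M$ and $E$ Hermitian inner products invariant under ${\rm U}(n)\times{\rm U}(n-1)$. The linear
forms $(\,\cdot\,,m_0)$ and $(\,\cdot\,,f)$ are invariant under ${\rm U}(n-1)$, hence under $H$. Follow
the map induced by $z$ with $1\otimes(\,\cdot\,,f)$, to get an $\fh$-equivariant map
$D_0:\cL\otimes\cE\to\cL$. If $\sum a_i\otimes a_i'$ is the coproduct of $z$, then
$$
D_0(f\varphi)=u_0\varphi,\qquad u_0=\sum_i(a_i'f,f)\,a_i\in U(\fg)^H .
$$
By Lemma~\ref{lem:invariants}, $u_0$ acts on $\cL$ as $c_0+u_1$, with $c_0\in\C$ and
$u_1\in\fh U(\fg)$. We can take $D=D_0/c_0$ once we know that $c_0\neq0$.

To find $c_0$ we use the global section $m_0$. As $(u_1m_0,m_0)=0$, we have
$$
c_0\,(m_0,m_0)=(u_0m_0,m_0)=\big(z(m_0\otimes f),\,m_0\otimes f\big).
$$
Let $J$ be the kernel of the multiplication $M\otimes E\to H^0(X,\cL\otimes\cE)$. Then $z$ is zero on
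$J$ and the identity on the submodule $J^\perp$, so it is the orthogonal projection onto $J^\perp$. A
product of two nonzero sections is nonzero, so $m_0\otimes f\notin J$. Hence $c_0>0$.
\end{proof}

For example, let $n=2$ and $\xi=0$. Then $X={\mathbb P}^1$ and $\fh$ acts through $x\,d/dx$. For the
section $f=x$ of $\mathcal O(2)$ one finds $Dg=g'-xg''$, and $D(x\varphi)=\varphi-(x\,d/dx)^2\varphi$.

\subsection{Proof of Theorem~\ref{thm:nonvanishing}}
The vector fields of $\fk$ are tangent to $Q$. Taking normal components, and restricting sections of
$\cL$ to $Q$, we therefore get a $K$-equivariant map
$$
\kappa_0:\wedge^d(\fg/\fk)\otimes M\longrightarrow
H^0(Q,\wedge^d\cN\otimes\cL|_Q)=\Gamma(X,\cV_0)\subset V .
$$
Put $v_0=\kappa_0({\bf y}\otimes m_0)$. By Lemma~\ref{lem:orbit}, $\fh/\fc$ maps isomorphically onto
every fibre of $\cN$ over $Q\cap X^\circ$, and the invariant section $m_0$ has no zero on $X^\circ$. So
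$v_0$ is a $C$-invariant section of $\cV_0$ with no zero on $Q\cap X^\circ$. We claim that
\begin{equation}
\label{eqn:generation}
V=\C v_0+\fh V .
\end{equation}

We first work over the affine variety $X^\circ$, on which taking sections is exact. There $\cN$ is
trivialized by $\fh/\fc$, so (\ref{eqn:graded}) gives
$$
\cV_k(X^\circ)=\cV_{k-1}(X^\circ)+\fh\,\cV_{k-1}(X^\circ)\qquad(k\geq1).
$$
Also $\cV_0(X^\circ)=\C[C]\,v_0$, where $\C[C]$ is the ring of regular functions on
$Q\cap X^\circ\simeq C$. As $C$ is connected and reductive, $\C[C]=\C+\fc\,\C[C]$. Consequently
$\cV(X^\circ)=\C v_0+\fh\,\cV(X^\circ)$.

Now let $v\in V$. After subtracting a multiple of $v_0$ we have $v=\sum Y_iv_i$ over $X^\circ$, with
$Y_i\in\fh$ and $v_i\in\cV(X^\circ)$. Let $f$ and $\cE$ be as in Lemma~\ref{lem:orbit}. For large $j$ the
sections $f^jv_i$ have extensions to $X$ for which $f^jv=\sum Y_i(f^jv_i)$ holds on $X$
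\cite[Lemma II.5.14]{hartshorne}. This is an equality in
$\Gamma(X,\cV\otimes\cE^j)=H_Q^d(X,\cL\otimes\cE^j)$. Apply Proposition~\ref{prop:division} to $f^j$.
Since $H^d_Q(X,\cdot)$ is a linear functor on all sheaves of complex vector spaces, $D$ and the identity
it satisfies pass to local cohomology. Thus
$$
v=D(f^jv)-uv=\sum_i Y_i\,D(f^jv_i)-uv\ \in\ \fh V,
$$
which proves (\ref{eqn:generation}).

The linear form $\ell$ is nonzero and fixed by $\delta$, so it is nonzero on $V$ by
(\ref{eqn:realization}). It kills $\fh V$. Hence $\ell(v_0)\neq0$. Finally, $\kappa_0$ and
$\delta\kappa_0$ form a basis of the space (\ref{eqn:hom}), and $\delta\kappa=(-1)^n\kappa$. So
$\kappa=a(\kappa_0+(-1)^n\delta\kappa_0)$ with $a\neq0$. By (\ref{eqn:orientation}) we get
$w_\infty=a(v_0+\delta v_0)$, and therefore
$$
\langle[\Pi_\infty],[\Sigma_\infty]\rangle=2a\,\ell(v_0)\neq0 .
$$
This proves Theorem~\ref{thm:nonvanishing}, and with it Theorem~\ref{thm:main} unconditionally. \qed

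\end{document}
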